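\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]

\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
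\title{Scale functions and generalized drifts for stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skew Brownian motion, like other one-dimensional diffusions with a generalized drift, is built from its scale function. We develop such a construction for a symmetric $\alpha$-stable noise $U$, $1<\alpha<2$. Every bi-Lipschitz scale function determines a unique Feller process, which depends on it continuously. A piecewise linear scale function gives a self-similar skew process, which is the unique strong solution of an equation with a critical drift and tends to the skew Brownian motion as $\alpha\to2$. We then show that the equation $\dd X=b(X)\dd t+\dd U$ is well posed in law on the H\"older--Besov space $\cC^\beta$ if, and only if, $\beta>-\frac23(\alpha-1)$. Finally, we construct the process with a white noise drift on the line in the whole subcritical range $\alpha>3/2$.
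\end{abstract}
\keywords{Brox diffusion; distributional drift; resolvent; scale function; skew Brownian motion; stable L\'evy process}
\subjclass[2020]{Primary: 60H10, 60G52; Secondary: 60F17, 60J35, 60K37}

\maketitle

\section{Introduction and main results}\label{intro}

Harrison and Shepp \cite{HS} identified the skew Brownian motion (SBM) as the unique strong solution of a stochastic differential equation (SDE) whose drift is a multiple of the Dirac mass at $0$. Their proof rests on a piecewise linear change of variable which removes the drift. The same device, the scale function, underlies the whole one-dimensional theory of generalized drifts for the Brownian noise. It handles measures \cite{LeGall}, derivatives of continuous functions \cite{BC,FRW} and the white noise \cite{Brox}.

We ask what becomes of this theory for a stable noise. Fix $\alpha\in(1,2)$ and put
\[
s:=\alpha-1.
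\]
Let $U$ be the L\'evy process with $\E e^{{\rm i}zU(t)}=e^{-t|z|^\alpha}$. Its L\'evy measure is $\nu(\dd z)=c_\alpha|z|^{-1-\alpha}\dd z$, where $c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin\frac{\pi\alpha}2$. Iksanov and Pilipenko \cite{IP} looked for a stable counterpart of the SBM. They observed that neither the argument of Harrison and Shepp nor the usual changes of space and time carry over, and that Portenko's analytic method \cite{Portenko} produces semigroups which are not positive. The process they constructed moves like $U$ away from $0$ and leaves $0$ by additional jumps. In this paper we allow no additional jumps, and study which generalized drifts $b$ can appear in the equation
\begin{equation}\label{eq:sde}
X(t)=x+\int_0^t b(X(r))\dd r+U(t).
\end{equation}

Write $\cC^\beta$ for the Besov space $B^\beta_{\infty,\infty}(\R)$. The critical exponent for the scaling of \eqref{eq:sde} is $\beta=-s$. Athreya, Butkovsky and Mytnik \cite{ABM} proved strong well-posedness for $b\in\cC^\beta$ with $\beta>-s/2$; see \cite{CM} for weak solutions in higher dimensions. Kremp and Perkowski \cite{KP} treated $\beta>-2s/3$ in any dimension, provided that $b$ is supplied with a second order `enhancement' in the spirit of rough paths. As an application, they constructed the process with a periodic white noise drift for $\alpha>7/4$. Mytnik and Weinberger \cite{MW} studied measures of the Kato class, and showed that there is no solution for a certain multiple of the critical drift $-{\rm sgn}(x)|x|^{-s}$. Critical drifts satisfying a Morrey smallness condition are considered in \cite{KY}.

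We take the scale function, rather than the drift, as the primary object. Put
\[
\delta_zf(x):=f(x+z)-f(x),\quad k(z):=\frac{c_\alpha}{\alpha}\frac{{\rm sgn}(z)}{|z|^{1+s}},\quad Kf(x):=\int_\R\delta_zf(x)k(z)\dd z.
\]
The generator of $U$ is $f\mapsto Kf'$, and $K$ is the Fourier multiplier with symbol ${\rm i}\,{\rm sgn}(y)|y|^s$. For $\Lambda\geq1$, let $\cA_\Lambda$ be the set of pairs $(\rho,a)$ in which $\rho$ is a Borel function with $\Lambda^{-1}\leq\rho\leq\Lambda$ and $a$ is a continuous function with $|a|\leq\Lambda$. A pair is {\it admissible} if it belongs to some $\cA_\Lambda$ and $a$ is Lipschitz. Its {\it scale function} is $h(x):=\int_0^x\rho(y)\dd y$. Denoting by $\wt N$ the compensated jump measure of $U$, consider the equation
\begin{equation}\label{eq:main}
h(X(t))=h(x)+\int_0^t\int_\R\delta_zh(X(r-))\wt N(\dd r,\dd z)+\int_0^ta(X(r))\dd r.
\end{equation}
A weak solution is a c\`adl\`ag process adapted to a filtration $(\cF_t)$ with respect to which $U$ is a L\'evy process. For every solution, $X-U$ is continuous. If $\rho$ is smooth, then \eqref{eq:main} is equivalent to \eqref{eq:sde} with
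\begin{equation}\label{eq:b}
b=\frac{a-K\rho}{\rho}.
\end{equation}
Thus \eqref{eq:main} is a Zvonkin transform of \eqref{eq:sde}. Equations of this kind, with H\"older continuous $\rho$, serve to define `virtual solutions' in \cite{FIR,ABM}. Our first result says that $\rho$ needs no regularity at all. The symbol $\Rightarrow$ stands for weak convergence on the Skorokhod space $D$ with the $J_1$-topology.

\medskip
\noindent{\bf Theorem A.} {\it Let $(\rho,a)$ be an admissible pair.

\noindent (a) For each $x\in\R$, equation \eqref{eq:main} has a weak solution, and its law $Q_x^{\rho,a}$ is unique. These laws define a Feller process.

\noindent (b) Let $(\rho_n,a_n)$ be admissible pairs belonging to the same set $\cA_\Lambda$. If $h_n\to h$ and $a_n\to a$ locally uniformly and $x_n\to x$, then $Q_{x_n}^{\rho_n,a_n}\Rightarrow Q_x^{\rho,a}$.}
\medskip

The formal drift \eqref{eq:b} in Theorem A is critical for the scaling, and it need not be small. The jump kernel of $h(X)$ is merely measurable, so that uniqueness theorems for stable-like processes such as that of \cite{BT} do not apply.

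The next result is a stable version of the theorems of Harrison and Shepp and of Le Gall. For $p\in(0,1)$, let $\rho_p:=p\1_{(-\infty,0)}+(1-p)\1_{[0,\infty)}$. This is the derivative of the scale function of the SBM with parameter $p$.

\medskip
\noindent{\bf Theorem B.} {\it (a) Let $(\rho,a)$ be admissible, and assume that $|\rho(x)-\rho(y)|^2\leq|F(x)-F(y)|$ for a bounded nondecreasing function $F$. Then \eqref{eq:main} has a pathwise unique strong solution.

\noindent (b) The solutions of \eqref{eq:main} for the pair $(\rho_p,0)$ are exactly the solutions of
\begin{equation}\label{eq:skew}
X(t)=x+U(t)+\frac{(2p-1)c_\alpha}{\alpha(\alpha-1)}\int_0^t\frac{|X(r)|^{1-\alpha}}{\rho_p(X(r))}\dd r
\end{equation}
which satisfy $\int_0^t|X(r)|^{1-\alpha}\dd r<\infty$ a.s.\ for all $t$. In particular, \eqref{eq:skew} has a pathwise unique strong solution for every $x$, including $x=0$. It is a self-similar Feller process of index $1/\alpha$.

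\noindent (c) As $\alpha\to2$, the solution of \eqref{eq:skew} converges weakly on $D$ to $(B_p(2t))_{t\geq0}$, where $B_p$ is the SBM with parameter $p$ started at $x$.}
\medskip

This process differs from the skew stable process of \cite{IP}. It has exactly the jumps of $U$, while its drift is spread around $0$.

We now start from the drift. For a smooth $b$ of at most linear growth, let $P_x^b$ be the law of the solution of \eqref{eq:sde}. Let $C_b^\infty$ be the space of smooth functions which are bounded together with all derivatives, and $\nn_r$ the centered normal density with variance $r^2$. For $\beta<0$ and $\gamma\in(0,1)$, we norm $\cC^\beta$ and $\cC^\gamma$ by
\[
\|b\|_\beta:=\sup_{0<r\leq1}r^{-\beta}\|b*\nn_r\|_\infty,\qquad \|f\|_\gamma:=\|f\|_\infty+\sup_{z\neq0}\frac{\|\delta_zf\|_\infty}{(|z|\wedge1)^\gamma}.
\]
By well-posedness in law we mean that all smooth approximations of $b$ lead to the same process.

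\medskip
\noindent{\bf Theorem C.} {\it (a) Let $-2s/3<\beta<0$ and $b\in\cC^\beta$. There is an admissible pair $(\rho,a)$ such that $P_x^{b_n}\Rightarrow Q_x^{\rho,a}$ for every $x$ and every sequence $b_n\in C_b^\infty$ which is bounded in $\cC^\beta$ and converges to $b$ in the sense of distributions.

\noindent (b) Let $\cB$ be the closure of $C_b^\infty$ in $\cC^{-2s/3}$, and fix $x\in\R$. For every $b\in\cB$ and every admissible pair $(\rho,a)$, there are $b_n\in C_b^\infty$ such that
\[
\|b_n-b\|_{-2s/3}\to0\quad\text{and}\quad P_x^{b_n}\Rightarrow Q_x^{\rho,a}.
\]
Moreover, for all $b$ in a dense $G_\delta$-subset of $\cB$, each of the laws $Q_x^{\rho,a}$ is a limit point of $P_x^{b*\nn_r}$ as $r\to0$.}
\medskip

Thus, above $-2s/3$ the drift alone determines the process, whereas at $-2s/3$ its approximations can produce any process from Theorem A. The same exponent bounds the range of the method of \cite{KP}. Theorem C shows that, for time-independent drifts on the line, no enhancement is needed and the bound is intrinsic. The Brownian noise has no such threshold above the critical exponent $-1$. The obstruction comes from the ratchet effect: a symmetric stable noise generates a net current in an asymmetric periodic potential \cite{CGC,PDCS}.

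A white noise $\xi$ on $\R$ has regularity just below $-1/2$. It is therefore subcritical if, and only if, $\alpha>3/2$, in agreement with the renormalization group analysis in \cite{Fogedby}. The regularity condition of Theorem C(a), like that of \cite{KP}, holds only for $\alpha>7/4$. Nevertheless, the symmetry of the law of $\xi$ suppresses the ratchet effect in the whole subcritical range. Let $\vf$ be a smooth compactly supported probability density, $\vf_\ve:=\ve^{-1}\vf(\cdot/\ve)$ and $\xi_\ve:=\xi*\vf_\ve$.

\medskip
\noindent{\bf Theorem D.} {\it Let $\alpha\in(3/2,2)$ and $x\in\R$. As $\ve\to0$, the quenched laws $P_x^{\xi_\ve}$ converge in probability, for the weak topology, to a random probability measure $P_x^\xi$ on $D$. The limit does not depend on $\vf$, and it is not a.s.\ constant.}
\medskip

\begin{remk}
In Theorems C and D, equation \eqref{eq:sde} is understood through limits of classical solutions and through \eqref{eq:main}. We do not claim that the integrals $\int_0^tb_n(X(r))\dd r$ converge along the limit process $X$.
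\end{remk}

Three questions are left open.

\noindent 1) Find the limit of $P_x^{\xi_\ve}$ for $\alpha\leq3/2$.

\noindent 2) Describe the long-time behavior of the process in Theorem D.

\noindent 3) Extend Theorem A to degenerate scale functions, for instance to $p\in\{0,1\}$ in Theorem B, and combine it with the jump exit from $0$ studied in \cite{IP}.

Theorem A is proved in Section \ref{sec:A} by a resolvent method. Sections \ref{sec:B}, \ref{sec:C} and \ref{sec:D} contain the proofs of Theorems B, C and D, all of which rely on it. The letter $C$ denotes constants which may change from line to line.

\section{Resolvents of processes with a given scale function}\label{sec:A}

\subsection{Discussion and limit theorem}

We parametrize a test function $f$ by its derivative $v=\dd f/\dd h$ with respect to the scale function. The generator of \eqref{eq:main} then sends $f$ to
\[
Tv:=T_0v+av,\qquad T_0v(x):=\int_\R\delta_zv(x)\rho(x+z)k(z)\dd z.
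\]
This expression is linear in $\rho$ and contains no derivative of $\rho$. We shall see that $\int Tv\cdot w'$ is an elliptic form on $H^{\alpha/2}$, and that the occupation measure of any solution is just regular enough to be paired with $Tv$ for $v\in H^{\alpha/2}$.

\begin{lem}\label{lem:ito}
Let $X$ solve \eqref{eq:main}, where $\Lambda^{-1}\leq\rho\leq\Lambda$ and $a$ is any Borel function with $\int_0^t|a(X(r))|\dd r<\infty$ a.s. Let $v$ be bounded and H\"older continuous of order $\theta\in(s,1]$, and let $f$ be a primitive of $v\rho$. Then $T_0v$ is bounded and continuous, and
\begin{equation}\label{eq:ito}
f(X(t))=f(X(0))+\int_0^t\int_\R\delta_zf(X(r-))\wt N(\dd r,\dd z)+\int_0^tTv(X(r))\dd r,
\end{equation}
where the stochastic integral is a martingale.
\end{lem}
\begin{proof}
The function $F:=f\circ h^{-1}$ has the bounded $\theta$-H\"older derivative $v\circ h^{-1}$. Hence $F$ and its mollifications satisfy
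\[
|F(y+u)-F(y)-F'(y)u|\leq C(|u|\wedge|u|^{1+\theta})
\]
with a common constant. The semimartingale $h(X)$ has no continuous martingale part, $|\delta_zh|\leq\Lambda|z|$ and $1+\theta>\alpha$. Therefore It\^o's formula for $F(h(X))$ follows from that for the mollifications by dominated convergence. Its compensator term is
\[
\int_\R(\delta_zf(x)-v(x)\delta_zh(x))\nu(\dd z)=\int_\R\int_0^z\delta_uv(x)\rho(x+u)\dd u\,\nu(\dd z)=T_0v(x).
\]
The martingale property follows from $|\delta_zf|\leq C|z|$. Finally, the function $z\mapsto\delta_zv(x)k(z)$ is bounded in $L^1$ and depends continuously on $x$ in that space, while $\rho(x+\cdot)$ is weak-$*$ continuous in $L^\infty$. So $T_0v$ is bounded and continuous.
\end{proof}

\begin{corl}\label{cor:equiv}
If $(\rho,a)\in\cA_\Lambda$ and $\rho$ is H\"older continuous of order larger than $s$, then \eqref{eq:main} is equivalent to \eqref{eq:sde} with $b$ given by \eqref{eq:b}.
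\end{corl}
\begin{proof}
Apply Lemma \ref{lem:ito} with $v=1/\rho$. For the converse, note that \eqref{eq:sde} is equation \eqref{eq:main} for the pair $(1,b)$, and apply the lemma to that pair with $v=\rho$.
\end{proof}

Split the stochastic integral in \eqref{eq:main} at $|z|=t^{1/\alpha}$. Doob's $L^2$-inequality for the small jumps and the $L^1$-bound for the large ones give, for each bounded stopping time $\tau$,
\begin{equation}\label{eq:moment}
\E\sup_{r\leq t}|X(\tau+r)-X(\tau)|\leq C(t^{1/\alpha}+\|a\|_\infty t).
\end{equation}
Here $C$ depends only on $\alpha$ and the bounds on $\rho$, and it stays bounded as $\alpha\to2$.

\begin{thm}\label{thm:limit}
Let $(\rho_n,a_n)$ and $(\rho,a)$ belong to $\cA_\Lambda$. Assume that $h_n\to h$ and $a_n\to a$ locally uniformly and that $x_n\to x$. If $(X_n,U_n)$ is a weak solution of \eqref{eq:main} for $(\rho_n,a_n)$ started at $x_n$, then the sequence $(X_n,U_n)$ is tight in $D([0,\infty),\R^2)$. Each of its limit points is a weak solution for $(\rho,a)$ started at $x$.
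\end{thm}
\begin{proof}
Tightness follows from \eqref{eq:moment} and Aldous' criterion. By the Skorokhod representation theorem we may assume that a subsequence converges a.s.\ to $(X,U)$. Then $X-U$ is continuous. Independence is preserved in the limit, so $U$ is a L\'evy process in the filtration generated by $(X,U)$. The part of the stochastic integral in \eqref{eq:main} corresponding to $|z|>\ve$ equals
\begin{multline}\label{eq:I}
I^\ve(t):=\sum_{r\leq t}\big(h(X(r))-h(X(r-))\big)\1_{\{|X(r)-X(r-)|>\ve\}}\\-\int_0^t\int_{|z|>\ve}\delta_zh(X(r))\nu(\dd z)\dd r.
\end{multline}
Define $I_n^\ve$ in the same way from $h_n$ and $X_n$. Almost surely, $U$ has no jump at time $t$ and no jump of size $\pm\ve$. Hence $I_n^\ve(t)\to I^\ve(t)$ a.s. Moreover,
\[
\E\Big|h_n(X_n(t))-h_n(x_n)-\int_0^ta_n(X_n(r))\dd r-I_n^\ve(t)\Big|^2\leq C\Lambda^2t\ve^{2-\alpha}.
\]
By Fatou's lemma this bound holds for the limit. Letting $\ve\to0$ gives \eqref{eq:main}.
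\end{proof}

\subsection{Auxiliary results}

Fix an admissible pair $(\rho,a)\in\cA_\Lambda$ and put
\[
\sigma:=1-\alpha/2=(1-s)/2,\qquad\text{so that}\quad\alpha/2=\sigma+s.
\]
Recall that, for $\theta\in(0,1)$, the squared norm of the Sobolev space $H^\theta$ is equivalent to $\|f\|_{L^2}^2+\int_0^\infty r^{-1-2\theta}\|\delta_rf\|_{L^2}^2\dd r$.

Let $X$ be any solution of \eqref{eq:main}, where we now allow a random integrable initial value. For $\lambda>0$, define a probability measure $\mu$ by
\[
\la\mu,g\ra:=\lambda\,\E\int_0^\infty e^{-\lambda t}g(X(t))\dd t.
\]
It has a finite first moment by \eqref{eq:moment}. For $v$ and $f$ as in Lemma \ref{lem:ito}, formula \eqref{eq:ito} yields
\begin{equation}\label{eq:dynkin}
\la\mu,Tv\ra=\lambda\big(\la\mu,f\ra-\E f(X(0))\big).
\end{equation}

\begin{lem}\label{lem:krylov}
With the convention $0^{-s}=\infty$,
\begin{equation}\label{eq:potential}
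\sup_{u\in\R}\int_\R|y-u|^{-s}\mu(\dd y)<\infty.
\end{equation}
Consequently, $|\la\mu,g\ra|\leq C\|g\|_{H^\sigma}$ for all bounded continuous $g\in H^\sigma$.
\end{lem}
\begin{proof}
Put $v(y):=\max(-1,\min(1,(y-u)/\ve))$. Since $v$ is nondecreasing, the integrand defining $T_0v$ is nonnegative. If $y\geq u$, then $|\delta_zv(y)|\geq1$ for $z\leq-(|y-u|+\ve)$, and the case $y\leq u$ is symmetric. Therefore
\[
T_0v(y)\geq\frac{c_\alpha}{\alpha s\Lambda}(|y-u|+\ve)^{-s}.
\]
As $|av|\leq\Lambda$ and $|f'|\leq\Lambda$, formula \eqref{eq:dynkin} bounds $\la\mu,T_0v\ra$ uniformly in $u$ and $\ve$. Monotone convergence gives \eqref{eq:potential}.

The Fourier formula for the Riesz energy now shows that
\[
\int_\R|y|^{-2\sigma}|\hat\mu(y)|^2\dd y=C\iint|y-u|^{-s}\mu(\dd y)\mu(\dd u)<\infty.
\]
By Parseval's identity and the Cauchy--Schwarz inequality, $|\la\mu,g*\nn_r\ra|\leq C\|g\|_{H^\sigma}$. It remains to let $r\to0$.
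\end{proof}

\begin{lem}\label{lem:form}
For $v\in C_c^\infty(\R)$, we have $\|Tv\|_{H^\sigma}\leq C\|v\|_{H^{\alpha/2}}$ and
\begin{equation}\label{eq:coercive}
\int_\R Tv\cdot v'\,\dd x=\frac12\iint\rho(y)(\delta_zv(y))^2\nu(\dd z)\dd y-\frac12\int_\R a'v^2\dd x.
\end{equation}
\end{lem}
\begin{proof}
Multiplication by a bounded Lipschitz function is bounded on $H^\sigma$, and $\sigma<\alpha/2$. Also, $\int avv'=-\frac12\int a'v^2$. So it suffices to consider $T_0$.

Put $q(z):=\|\delta_zv\|_{L^2}$, so that $q(z)\leq C(|z|\wedge1)^{\alpha/2}\|v\|_{H^{\alpha/2}}$. Since $\alpha/2>s$, Minkowski's inequality gives $\|T_0v\|_{L^2}\leq C\|v\|_{H^{\alpha/2}}$. For $r>0$,
\[
\delta_rT_0v(x)=\int_\R\big[(v(x+z)-v(x+r))k(z-r)-\delta_zv(x)k(z)\big]\rho(x+z)\dd z.
\]
On $\{|z|\leq2r\}$ we estimate the two terms separately. On $\{|z|>2r\}$ we write the bracket as
\[
\delta_zv(x)(k(z-r)-k(z))-\delta_rv(x)k(z-r)
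\]
and use $|k(z-r)-k(z)|\leq Cr|z|^{-2-s}$. This gives
\[
\|\delta_rT_0v\|_{L^2}\leq C\Big(\frac{q(r)}{r^s}+\int_0^\infty\frac{q(z)}{z^s}\Big(1\wedge\frac rz\Big)\frac{\dd z}z\Big).
\]
In terms of $\bar q(z):=z^{-\alpha/2}q(z)$,
\[
r^{-\sigma}\|\delta_rT_0v\|_{L^2}\leq C\bar q(r)+C\int_0^\infty\Big(\Big(\frac zr\Big)^\sigma\wedge\Big(\frac rz\Big)^{1-\sigma}\Big)\bar q(z)\frac{\dd z}z.
\]
By Young's inequality on the multiplicative group $(0,\infty)$, the norm of the right-hand side in $L^2(\dd r/r)$ is at most $C\|\bar q\|_{L^2(\dd r/r)}\leq C\|v\|_{H^{\alpha/2}}$. This proves the first claim.

For fixed $y$, we integrate by parts on each side of $y$ and obtain
\[
\int_\R(v(y)-v(x))v'(x)k(y-x)\dd x=\frac{c_\alpha}2\int_\R\frac{(v(y)-v(x))^2}{|y-x|^{1+\alpha}}\dd x.
\]
The boundary terms at $x=y$ vanish because $\alpha<2$. Integration against $\rho(y)\dd y$ gives \eqref{eq:coercive}.
\end{proof}

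\subsection{Proof of Theorem A}

Put $\rho_n:=\rho*\nn_{1/n}$. The drift $(a-K\rho_n)/\rho_n$ is bounded and Lipschitz, so by Corollary \ref{cor:equiv} equation \eqref{eq:main} has a solution for $(\rho_n,a)$. Theorem \ref{thm:limit} provides a solution for $(\rho,a)$.

We turn to uniqueness. By Lemma \ref{lem:form}, $T$ extends to a bounded operator from $H^{\alpha/2}$ to $H^\sigma$. Differentiation maps $H^{\alpha/2}$ into $H^{-\sigma}$. Hence the bilinear form
\[
(v,w)\mapsto\lambda\int_\R\rho vw\,\dd x+\la w',Tv\ra
\]
is bounded on $H^{\alpha/2}$. By \eqref{eq:coercive}, it is coercive if $\lambda>\Lambda\|a'\|_\infty$. Fix such a $\lambda$ and $g\in C_c^\infty(\R)$. The Lax--Milgram theorem provides $v\in H^{\alpha/2}$ with
\[
\lambda\rho v-(Tv)'=g'.
\]
Put $f:=\lambda^{-1}(Tv+g)$. Both $f$ and $f'=\rho v$ belong to $L^2$. Thus $f$ and $Tv=\lambda f-g$ have bounded continuous versions, which we use from now on.

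Choose $v_n\in C_c^\infty(\R)$ converging to $v$ in $H^{\alpha/2}$, and put $f_n(y):=f(0)+\int_0^y\rho v_n$. Then
\[
|f_n(y)-f(y)|\leq\Lambda|y|^{1/2}\|v_n-v\|_{L^2}.
\]
The function $Tv_n-Tv$ is bounded and continuous, so Lemmas \ref{lem:krylov} and \ref{lem:form} give
\[
|\la\mu,Tv_n-Tv\ra|\leq C\|v_n-v\|_{H^{\alpha/2}}.
\]
We can therefore pass to the limit in \eqref{eq:dynkin}, written for $v_n$ and $f_n$. Since $Tv=\lambda f-g$, the result is
\begin{equation}\label{eq:resolvent}
\E\int_0^\infty e^{-\lambda t}g(X(t))\dd t=\E f(X(0)).
\end{equation}

The function $f$ does not depend on $X$. By uniqueness of Laplace transforms and right continuity, $P_tg(x):=\E g(X(t))$ is the same for all solutions started at $x$. It is continuous in $x$ by Theorem \ref{thm:limit}. Now apply \eqref{eq:resolvent} to the solution $X(t_0+\cdot)$ conditioned on an arbitrary event from $\cF_{t_0}$ of positive probability. This gives
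\[
\E[g(X(t_0+t))\,|\,\cF_{t_0}]=P_tg(X(t_0)).
\]
Hence every solution is a Markov process with semigroup $(P_t)$, and its law is unique. By \eqref{eq:moment}, $P_tg$ vanishes at infinity and tends to $g$ uniformly as $t\to0$. This proves (a). Part (b) follows from (a) and Theorem \ref{thm:limit}. \qed

\section{SDE for the skew process}\label{sec:B}

\subsection{Pathwise uniqueness}

To prove Theorem B(a) we combine the argument of Nakao \cite{Nakao} and Le Gall \cite{LeGall} with the monotonicity of the jumps, which is used in a similar way in \cite{LM}. Estimate \eqref{eq:potential} replaces the usual bound on local times.

Let $X$ and $X'$ be solutions with the same noise and initial point, and put $Z:=h(X)-h(X')$. Define $\phi_n$ by
\[
\phi_n(0)=\phi_n'(0)=0,\qquad\phi_n''(u)=\frac1{n|u|}\1_{\{e^{-2n}\leq|u|\leq e^{-n}\}}.
\]
Then $|\phi_n'|\leq1$ and $|u|-e^{-n}\leq\phi_n(u)\leq|u|$. As in Lemma \ref{lem:ito}, It\^o's formula applies to $\phi_n(Z)$.

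Suppose that the two solutions are at $x$ and $y$, with $d:=|x-y|>0$. A jump of size $z$ changes $Z$ by
\[
\Delta_z:=\int_y^x\delta_z\rho(u)\dd u=\int_0^z(\rho(x+u)-\rho(y+u))\dd u.
\]
The values of $Z$ before and after the jump have the same sign, and both have modulus at least $d/\Lambda$. So the compensator term in It\^o's formula is at most $\frac{\Lambda}{2nd}\int\Delta_z^2\nu(\dd z)$. Let $m$ be the Stieltjes measure of $F$. The two expressions for $\Delta_z$ give
\[
\Delta_z^2\leq(d\wedge|z|)^2\,m([x-d-|z|,x+d+|z|]),
\]
whence
\[
\int_\R\Delta_z^2\nu(\dd z)\leq\int_\R\int_{|z|\geq|x-u|-d}(d\wedge|z|)^2\nu(\dd z)m(\dd u)\leq Cd\int_\R|x-u|^{-s}m(\dd u).
\]
Indeed, the inner integral is at most $Cd^{1-s}$ if $|x-u|\leq2d$, and at most $Cd^2|x-u|^{-1-s}$ otherwise. We conclude that
\[
\E\phi_n(Z(t))\leq\Lambda\|a'\|_\infty\int_0^t\E|Z(r)|\dd r+\frac Cn\int_\R\E\int_0^t|X(r)-u|^{-s}\dd r\,m(\dd u).
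\]
By \eqref{eq:potential}, the last term tends to $0$ as $n\to\infty$. Gronwall's lemma gives $Z=0$. Weak existence and pathwise uniqueness imply strong existence by the Yamada--Watanabe theorem, in the form given in \cite{Kurtz}. \qed

\subsection{The drift and the Brownian limit}

\begin{proof}[Proof of Theorem B(b)]
A direct calculation gives
\[
K\rho_p(x)=-\frac{(2p-1)c_\alpha}{\alpha s}|x|^{-s},\quad x\neq0,
\]
so the drift in \eqref{eq:skew} is $-K\rho_p/\rho_p$. Let $v$ be $\rho_p$ or $1/\rho_p$, and let $v_\ve$ be obtained from $v$ by linear interpolation on $[-\ve,\ve]$. Then $|\delta_zv_\ve(x)|\leq C(1\wedge|z/x|)$ uniformly in $\ve$, and therefore
\[
\int_\R|\delta_zv_\ve(x)k(z)|\dd z\leq C|x|^{-s}.
\]
By dominated convergence, \eqref{eq:ito} extends from $v_\ve$ to $v$ whenever $\int_0^t|X(r)|^{-s}\dd r<\infty$ a.s. For solutions of \eqref{eq:main} this condition follows from \eqref{eq:potential}, and for solutions of \eqref{eq:skew} it is assumed. The proof of Corollary \ref{cor:equiv} now applies in both directions. Self-similarity follows from uniqueness, since $X\mapsto MX(M^{-\alpha}\cdot)$ preserves the form of \eqref{eq:skew} for every $M>0$.
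\end{proof}

\begin{proof}[Proof of Theorem B(c)]
As $\alpha\to2$, we have $c_\alpha\sim2-\alpha$, and $(z^2\wedge|z|)\nu(\dd z)$ converges weakly to twice the Dirac mass at $0$. By \eqref{eq:moment} the processes $Y:=h(X)$ are tight. Their limit points are continuous because $\nu(\{|z|>\ve\})\to0$ for each $\ve>0$. For $F\in C_c^\infty(\R)$, the process $F(Y(t))-\int_0^tL_\alpha F(Y(r))\dd r$ is a martingale, where
\[
L_\alpha F(y):=\int_\R\big(F(y+\delta_zh(u))-F(y)-F'(y)\delta_zh(u)\big)\nu(\dd z),\quad u=h^{-1}(y).
\]
The functions $L_\alpha F$ are uniformly bounded and converge to $\rho_p^2F''$ uniformly outside each neighborhood of $0$.

For $v(y):=\max(-1,\min(1,y/(2\ve)))$, we have $T_0v\geq0$. Keeping only $|z|\leq\ve$ in the integral, we also find
\[
T_0v(y)\geq\min(p,1-p)\frac{c_\alpha}{\alpha(2-\alpha)}\ve^{-s},\quad|y|\leq\ve.
\]
Hence \eqref{eq:ito} and \eqref{eq:moment} give $\E\int_0^t\1_{\{|X(r)|\leq\ve\}}\dd r\leq C_t\ve^s$, uniformly in $\alpha\in[3/2,2)$. It follows that each limit point of $Y$ spends no time at $0$ and solves the martingale problem for $F\mapsto\rho_p^2F''$. It is thus a weak solution of $\dd Y=\sqrt2\rho_p(Y)\dd B$, where $B$ is a Brownian motion. This equation has a unique solution, and its law is that of $h(B_p(2\,\cdot))$, see \cite{Nakao,HS}.
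\end{proof}

\section{SDEs with a distributional drift}\label{sec:C}

\subsection{Existence of a scale function}\label{sec:C1}

Given $b$, we have to solve \eqref{eq:b}. Write $\rho=e^V$ and $\Phi(u):=e^u-1-u$. For smooth $V$, equation \eqref{eq:b} reads
\begin{equation}\label{eq:log}
b=ae^{-V}-KV-\cN(V),\qquad\cN(V)(x):=\int_\R\Phi(\delta_zV(x))k(z)\dd z.
\end{equation}
Fix a real even function $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\Pi$ and $G$ be the Fourier multipliers with symbols $\chi(y)$ and ${\rm i}\,{\rm sgn}(y)|y|^{-s}(1-\chi(y))$, so that
\[
\Pi-KG=\Pi-GK=I.
\]
For every real $\theta$, the operator $G$ is bounded from $\cC^\theta$ to $\cC^{\theta+s}$, and $\Pi$ is bounded from $\cC^\theta$ to every $\cC^{\theta'}$, see \cite[Proposition 2.78]{BCD}. We look for a solution of the form $V=GW$, $a=\Pi W$. Then $W=a-KV$, and \eqref{eq:log} becomes
\begin{equation}\label{eq:fixed}
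W=b+\cR(W),\qquad\cR(W):=\cN(GW)+(\Pi W)(1-e^{-GW}).
\end{equation}
Note also that, for $M>0$, relation \eqref{eq:b} is invariant under the scaling
\begin{equation}\label{eq:scaling}
(b,\rho,a)\mapsto\big(M^sb(M\cdot),\ \rho(M\cdot),\ M^sa(M\cdot)\big).
\end{equation}

For $V\in\cC^\gamma$, absolute convergence of the integral in \eqref{eq:log} is guaranteed only if $\gamma>s/2$. However, $k$ is odd. In the contribution of the even part of $\Phi$ we may exchange $x$ and $x+z$, which gives, for a Schwartz function $\phi$,
\begin{equation}\label{eq:N}
\la\cN(V),\phi\ra=\iint\Big[(\sinh\delta_zV-\delta_zV)\phi-\frac12(\cosh\delta_zV-1)\delta_z\phi\Big](x)\,k(z)\dd z\dd x.
\end{equation}
The first term is cubic in $\delta_zV$, and the second contains an increment of $\phi$. So \eqref{eq:N} converges absolutely for $\gamma>s/3$, and we take it as the definition of $\cN(V)$.

\begin{lem}\label{lem:N}
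Let $\gamma\in(s/3,s)$, $\gamma'\in(0,s)$ and $\gamma'\leq2\gamma$. If $\|V_1\|_\gamma,\|V_2\|_\gamma\leq R\leq1$, then
\[
\|\cN(V_1)-\cN(V_2)\|_{\gamma'-s}\leq CR\|V_1-V_2\|_\gamma.
\]
\end{lem}
\begin{proof}
Let $\phi$ be a translate of $\nn_r$ with $r\leq1$. Then $\|\phi\|_{L^1}=1$ and $\|\delta_z\phi\|_{L^1}\leq C(1\wedge|z|/r)$. By \eqref{eq:N}, $|\la\cN(V_1)-\cN(V_2),\phi\ra|$ is at most
\[
CR\|V_1-V_2\|_\gamma\int_\R\Big((|z|\wedge1)^{3\gamma}+|z|^{\gamma'}\Big(1\wedge\frac{|z|}r\Big)\Big)\frac{\dd z}{|z|^{1+s}}.
\]
The integral does not exceed $Cr^{\gamma'-s}$.
\end{proof}

\begin{proof}[Proof of Theorem C(a)]
Put $\gamma:=\beta+s\in(s/3,s)$. By Lemma \ref{lem:N} with $\gamma'=\gamma$, there is $R_0>0$ such that $\cR$ is $\frac12$-Lipschitz on the ball $\{\|W\|_\beta\leq R_0\}$ of $\cC^\beta$. Since $\cR(0)=0$, equation \eqref{eq:fixed} has a unique solution in this ball whenever $\|b\|_\beta\leq R_0/2$. The corresponding pair $(\rho,a):=(e^{GW},\Pi W)$ is admissible and belongs to a fixed set $\cA_\Lambda$.

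We claim that $P_x^b=Q_x^{\rho,a}$ if, in addition, $b\in C_b^\infty$. Lemma \ref{lem:N} with $\gamma'=2s/3$ gives $W\in\cC^{\gamma'-s}$, so that $V\in\cC^{\gamma'}$. As $2\gamma'>s$, the distribution $\cN(V)$ is now the bounded function given by \eqref{eq:log}. For small $\ve>0$,
\[
|\Phi(\delta_zV(x))-\Phi(\delta_zV(y))|\leq C(|z|\wedge1)^{2\gamma'-\ve}|x-y|^\ve,
\]
and so $\cN(V)\in\cC^\ve$. Hence $W\in\cC^\ve$ and $V\in\cC^{s+\ve}$. Thus \eqref{eq:b} holds pointwise, and the claim follows from Corollary \ref{cor:equiv}.

Let $b_n\to b$ as in the theorem, and assume first that $\|b_n\|_\beta\leq R_0/2$ for all $n$. The corresponding solutions $W_n$ are bounded in $\cC^\beta$. So each subsequence has a further subsequence which converges, as tempered distributions, to some $W^*$ with $\|W^*\|_\beta\leq R_0$. By the Arzel\`a--Ascoli theorem, $GW_n\to GW^*$ and $\Pi W_n\to\Pi W^*$ locally uniformly along it. Dominated convergence in \eqref{eq:N} gives $W^*=b+\cR(W^*)$, whence $W^*=W$. Therefore $\rho_n\to\rho$ and $a_n\to a$ locally uniformly, and Theorem A(b) yields $P_x^{b_n}\Rightarrow Q_x^{\rho,a}$.

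For $M\geq1$ we have $\|M^{-s}b(\cdot/M)\|_\beta\leq M^{-\gamma}\|b\|_\beta$. So \eqref{eq:scaling} reduces any bounded sequence to the case just treated. The limit law does not depend on the choice of a large $M$, because for each such choice it is the limit of $P_x^{b*\nn_r}$ as $r\to0$.
\end{proof}

\subsection{Ill-posedness at the threshold}

Write $\|\cdot\|_*$ for $\|\cdot\|_{-2s/3}$, and $\dist$ for the Prokhorov metric. Put
\[
\psi(x):=\cos x+\vartheta\sin2x,\quad\wt\psi(x):=K\psi(x)=-\sin x+2^s\vartheta\cos2x,\quad\vartheta:=\frac4{2-2^s}.
\]
The functions $\wt\psi$ and $\psi\wt\psi$ have mean zero over a period. The mean of $\psi^2\wt\psi$ is $\vartheta(2^s-2)/4=-1$. This is the ratchet effect; the factor $2^s-2$ vanishes in the Brownian case $s=1$.

If $m\in C_b^\infty$ and $w$ is a trigonometric polynomial with mean zero, then integration by parts gives
\begin{equation}\label{eq:osc}
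\|(m\,w(n\cdot))*\nn_r\|_\infty\leq C_w(\|m\|_\infty+\|m'\|_\infty)\Big(1\wedge\frac1{nr}\Big),\quad r\leq1.
\end{equation}
In particular, $\|m\,w(n\cdot)\|_*=O(n^{-2s/3})$.

\begin{lem}\label{lem:ratchet}
For all $g,m\in C_b^\infty$, there are $g_n\in C_b^\infty$ such that $P_x^{g_n}\Rightarrow P_x^g$ and
\[
\big\|g_n-g-m^3+n^{2s/3}m\,\wt\psi(n\cdot)\big\|_*\to0,\quad n\to\infty.
\]
\end{lem}
\begin{proof}
For large $n$, put $u_n:=n^{-s/3}m\,\psi(n\cdot)$ and $g_n:=(g-Ku_n)/(1+u_n)$. By Corollary \ref{cor:equiv} and Theorem A(b),
\[
P_x^{g_n}=Q_x^{1+u_n,\,g}\Rightarrow Q_x^{1,g}=P_x^g.
\]
Since $\int|\delta_zm(x)k(z)|\dd z$ is bounded, $Ku_n=n^{2s/3}m\,\wt\psi(n\cdot)+O(n^{-s/3})$ uniformly on $\R$. Also, $(1+u_n)^{-1}=1-u_n+u_n^2+O(n^{-s})$. Hence
\[
g_n=g-n^{2s/3}m\,\wt\psi(n\cdot)+n^{s/3}m^2(\psi\wt\psi)(n\cdot)-m^3(\psi^2\wt\psi)(n\cdot)+O(n^{-s/3}).
\]
It remains to apply \eqref{eq:osc} with $w=\psi\wt\psi$ and $w=\psi^2\wt\psi+1$.
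\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Mollifying $\rho$ and $a$, we see that $Q_x^{\rho,a}$ is a limit of laws $P_x^g$ with $g\in C_b^\infty$. For the first claim it therefore suffices, given $b,g\in C_b^\infty$ and $\ve>0$, to find $\bar g\in C_b^\infty$ with
\[
\|\bar g-b\|_*\leq3\ve\quad\text{and}\quad\dist(P_x^{\bar g},P_x^g)\leq\ve.
\]
Mollifying the real cube root of $b-g$, choose $m_0\in C_b^\infty$ with $\|g+m_0^3-b\|_\infty\leq\ve$. Starting from $g$, apply Lemma \ref{lem:ratchet} $J$ times in succession, always with $m=J^{-1/3}m_0$. At step $j$ choose $n_j\geq2n_{j-1}$ so large that both the change of the law and the error in the lemma are at most $\ve/J$. The final drift $\bar g$ satisfies $\dist(P_x^{\bar g},P_x^g)\leq\ve$ and, by \eqref{eq:osc},
\[
\|\bar g-b\|_*\leq2\ve+CJ^{-1/3}\sup_{r\leq1}\sum_{j=1}^J\big((n_jr)^{2s/3}\wedge(n_jr)^{2s/3-1}\big)\leq2\ve+CJ^{-1/3}.
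\]
The constant does not depend on $J$, so it remains to take $J$ large.

For the second claim, take a countable base of the weak topology, and let $O$ run over those of its members which contain some $Q_x^{\rho,a}$. For $j\in\mathbb N$, the set
\[
\{b\in\cB:\ P_x^{b*\nn_r}\in O\ \text{for some}\ r<1/j\}
\]
is open by Theorem A(b) with $\rho=1$. It contains every $g\in C_b^\infty$ with $P_x^g\in O$, so it is dense by the first claim. Baire's theorem completes the proof.
\end{proof}

\section{SDE with a white noise drift}\label{sec:D}

Let $\alpha>3/2$. Put $\gamma:=(s-1/2)/2>0$ and $\omega(z):=(|z|\wedge1)^\gamma$, and fix $p>2/\gamma$. For a white noise drift, $V$ has regularity just below $2\gamma$, which may be far too low for \eqref{eq:N}. However, the {\it derivative} of $\cR$ is bounded on $L^2$ as soon as $V$ has any positive regularity. We exploit this through the Gaussian Poincar\'e inequality \cite[Theorem 2.2]{Pisier}: a Malliavin differentiable functional $Z$ of a white noise satisfies
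\begin{equation}\label{eq:poincare}
\E|Z-\E Z|^p\leq C_p\,\E\|\mathsf DZ\|_{L^2}^p.
\end{equation}
The idea of treating singular equations by such inequalities, instead of diagram expansions, comes from \cite{OW,LOTT}.

\subsection{Auxiliary results}

We work on $\T:=\R/\ell\mathbb Z$, $\ell\geq1$, with the unnormalized Lebesgue measure. No constant in this subsection depends on $\ell$. Put
\[
\cH:=H^{-\gamma/2}(\T),\qquad[W]:=\|GW\|_\gamma+\|\Pi W\|_\gamma,
\]
and note that $\|\cdot\|_\cH\leq\|\cdot\|_{L^2}$. The operators $G$ and $\Pi$ are bounded from $\cH$ to $H^{s-\gamma/2}(\T)$, and $s-\gamma/2-1/2=3\gamma/2$. Hence, using the Sobolev embedding for the second inequality,
\begin{gather}
\|\delta_zG\eta\|_{L^2}\leq C(|z|\wedge1)^{s-\gamma/2}\|\eta\|_\cH,\label{eq:G1}\\
\|G\eta\|_{3\gamma/2}+\|\Pi\eta\|_{3\gamma/2}\leq C\|\eta\|_\cH.\label{eq:G2}
\end{gather}

Fix an odd $\tau\in C_b^\infty$ with $\tau(u)=u$ for $|u|\leq1$, and put $\tau_r(u):=r\tau(u/r)$. For $\theta\in(0,1]$, let
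\[
\Phi_z(u):=\Phi(\tau_{\theta\omega(z)}(u)),\qquad\Psi(u_1,u_2):=\tau_\theta(u_1)\big(1-e^{-\tau_\theta(u_2)}\big).
\]
We truncate $\cR$ by setting, for $W\in L^2(\T)$,
\[
\cR_\theta(W):=\int_\R\Phi_z(\delta_zGW)k(z)\dd z+\Psi(\Pi W,GW).
\]

\begin{lem}\label{lem:trunc}
There is $\theta\in(0,1]$ with the following properties.

\noindent (a) The map $\cR_\theta:L^2(\T)\to L^2(\T)$ is continuously differentiable, and its derivative $A$ satisfies
\[
\|A(W)\eta\|_{L^2}\leq\tfrac12\|\eta\|_\cH,\qquad\|(A(W_1)-A(W_2))\eta\|_{L^2}\leq C[W_1-W_2]\,\|\eta\|_\cH.
\]

\noindent (b) For $b\in L^2(\T)$, the equation $W=b+\cR_\theta(W)$ has a unique solution $W=S(b)$. The map $S$ is Lipschitz and continuously differentiable, with derivative $(I-A(S(b)))^{-1}$, and $S(0)=0$. It commutes with translations and with the reflection $(\iota W)(x):=-W(-x)$.

\noindent (c) If $b$ is smooth and $W=S(b)$ satisfies $[W]\leq\theta$, then $\rho:=e^{GW}$ is H\"older continuous of order larger than $s$, and \eqref{eq:b} holds with $a:=\Pi W$.
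\end{lem}
\begin{proof}
(a) We have $\Phi_z(0)=\Psi(0,0)=0$, $|\Phi_z'|\leq C\theta\omega(z)$ and $|\nabla\Psi|\leq C\theta$. The second derivatives of $\Phi_z$ and $\Psi$ are bounded uniformly in $z$ and $\theta$. Put
\[
A(W)\eta:=\int_\R\Phi_z'(\delta_zGW)\,\delta_zG\eta\;k(z)\dd z+\nabla\Psi(\Pi W,GW)\cdot(\Pi\eta,G\eta).
\]
By \eqref{eq:G1},
\[
\int_\R\omega(z)\|\delta_zG\eta\|_{L^2}|k(z)|\dd z\leq C\|\eta\|_\cH.
\]
So the integrals defining $\cR_\theta$ and $A$ converge absolutely in $L^2$, and $\|A(W)\eta\|_{L^2}\leq C\theta\|\eta\|_\cH$. We choose $\theta$ with $C\theta\leq1/2$. The second bound follows in the same way from
\[
|\Phi_z'(\delta_zGW_1)-\Phi_z'(\delta_zGW_2)|\leq C[W_1-W_2]\,\omega(z).
\]
Since $[\,\cdot\,]\leq C\|\cdot\|_{L^2}$ by \eqref{eq:G2}, $A$ is continuous. The identity $\cR_\theta(W+\eta)-\cR_\theta(W)=\int_0^1A(W+t\eta)\eta\,\dd t$ then shows that $A$ is the derivative.

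(b) The contraction principle and the inverse function theorem give all claims except the symmetries. Clearly, $\cR_\theta$ commutes with translations. Further, $(G\iota W)(x)=(GW)(-x)$ and $\Pi\iota=\iota\Pi$. Since $k$ and $\tau$ are odd and $\Phi_{-z}=\Phi_z$, the map $\cR_\theta$ commutes with $\iota$. By uniqueness, $S$ has the same symmetries.

(c) Put $V:=GW$. The truncations are inactive, so \eqref{eq:log} holds in $L^2$. Both $V$ and $\rho$ belong to $H^s(\T)$. For $f\in H^s(\T)$, the function $Kf$ is the $L^2$-limit of $\int_{|z|>r}\delta_zf\,k(z)\dd z$ as $r\to0$, because the corresponding symbols converge and are bounded by $C|y|^s$. The identity $\delta_z\rho=\rho\,(\delta_zV+\Phi(\delta_zV))$ therefore gives $K\rho=a-b\rho$ in $L^2$. The right-hand side belongs to $\cC^\gamma$, so that $\rho=\Pi\rho-G(a-b\rho)\in\cC^{s+\gamma}$.
\end{proof}

\begin{lem}\label{lem:noise}
Let $\zeta$ be a white noise on $\T$ and $\kappa>0$. Let $J_1$ and $J_2$ be convolution operators with smooth real kernels and of norm at most $1$ on $L^2(\T)$. Put $W_i:=S(\kappa J_i\zeta)$. There is $\kappa_0>0$ such that, whenever $\kappa\ell^{1/p}\leq\kappa_0$,
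\[
\big(\E\,[W_1-W_2]^p\big)^{1/p}\leq C\kappa\ell^{1/p}\|J_1-J_2\|_{L^2\to\cH}.
\]
\end{lem}
\begin{proof}
The field $J_i\zeta$ is centered, Gaussian and stationary, so its law is invariant under translations and under $\iota$. By Lemma \ref{lem:trunc}(b), the same holds for $W_i$. Thus $\E W_i$ is a constant function equal to its negative, that is, $\E W_i=0$.

Put $Z:=W_1-W_2$ and $A_i:=A(W_i)$. Since $S$ is Lipschitz, $\E[Z]^p<\infty$. The Malliavin derivative of $Z$ is the operator
\[
\mathsf DZ=\kappa(I-A_1)^{-1}(J_1-J_2)+\kappa(I-A_1)^{-1}(A_1-A_2)(I-A_2)^{-1}J_2.
\]
By Lemma \ref{lem:trunc}(a), $(I-A_i)^{-1}$ has norm at most $2$ on $\cH$, and so
\[
\Gamma:=\|\mathsf DZ\|_{L^2\to\cH}\leq C\kappa\big(\|J_1-J_2\|_{L^2\to\cH}+[Z]\big).
\]
Let $Y$ be either $GZ$ or $\Pi Z$. This field is centered, so \eqref{eq:poincare} and \eqref{eq:G2} give
\[
\E|Y(x)|^p\leq C\,\E\Gamma^p,\qquad\E|Y(x)-Y(y)|^p\leq C|x-y|^{3\gamma p/2}\,\E\Gamma^p.
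\]
As $3\gamma/2-1/p>\gamma$, Kolmogorov's criterion bounds the $p$th moment of the $\cC^\gamma$-norm of $Y$ on each interval $[j,j+2]$ by $C\,\E\Gamma^p$. Summing over the integers $j\in[0,\ell]$, we obtain
\[
\E[Z]^p\leq C\ell\kappa^p\big(\|J_1-J_2\|_{L^2\to\cH}^p+\E[Z]^p\big).
\]
If $\ell\kappa^p$ is small, the last term is absorbed by the left-hand side.
\end{proof}

\subsection{Proof of Theorem D}

\noindent{\sc Periodic environment.} For a large integer $M$, let $\xi^M$ be the $2M$-periodic extension of the restriction of $\xi$ to $[-M,M)$, and put $\xi_\ve^M:=\xi^M*\vf_\ve$. Then $\zeta:=M^{-1/2}\xi^M(\cdot/M)$ is a white noise on $\T$ with $\ell=2M^2$, and
\[
M^{-s}\xi_\ve^M(\cdot/M)=\kappa\,\zeta*\vf_{M\ve},\qquad\kappa:=M^{-2\gamma}.
\]
Note that $\kappa\ell^{1/p}\leq2M^{-\gamma}$. Put $W_\ve:=S(\kappa\,\zeta*\vf_{M\ve})$.

As $\ve\to0$, convolution with $\vf_{M\ve}$ converges to the identity in the norm of operators from $L^2$ to $\cH$. By Lemma \ref{lem:noise}, $(GW_\ve,\Pi W_\ve)$ converges in $L^p(\Pb;\cC^\gamma\times\cC^\gamma)$ to a limit $(V,a)$ which does not depend on $\vf$. The function $a$ is a trigonometric polynomial, since $\Pi$ has finite rank on $\T$. Taking $J_2=0$ in Lemma \ref{lem:noise}, we see that the event
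\[
\Omega_M:=\{\|V\|_\gamma+\|a\|_\gamma<\theta\}
\]
satisfies $\Pb(\Omega_M)\to1$ as $M\to\infty$.

Define
\[
\rho_\ve^M:=e^{(GW_\ve)(M\cdot)},\qquad a_\ve^M:=M^s(\Pi W_\ve)(M\cdot),
\]
and define $(\rho^M,a^M)$ in the same way from $(V,a)$. On $\{[W_\ve]\leq\theta\}$, Lemma \ref{lem:trunc}(c), \eqref{eq:scaling} and Corollary \ref{cor:equiv} show that $P_x^{\xi_\ve^M}=Q_x^{\rho_\ve^M,a_\ve^M}$. Applying Theorem A(b) along a.s.\ convergent subsequences, we conclude that
\begin{equation}\label{eq:periodic}
P_x^{\xi_\ve^M}\to Q_x^{\rho^M,a^M}\quad\text{in probability on }\Omega_M,\quad\ve\to0.
\end{equation}

\noindent{\sc Removing the periodicity.} We use the Prokhorov metric built from a complete $J_1$-metric in which paths that agree on $[0,t]$ are at distance at most $e^{-t}$. For large $M$ and small $\ve$, the drifts $\xi_\ve$ and $\xi_\ve^M$ coincide on $[x-M/2,x+M/2]$. The corresponding solutions then coincide until they leave this interval.

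On $\{[W_\ve]\leq\theta\}$ we have $e^{-1}\leq\rho_\ve^M\leq e$ and $|a_\ve^M|\leq M^s$. By \eqref{eq:moment}, the quenched probability of leaving the interval before time $t\geq1$ is at most $CtM^{s-1}$. With $t=M^{(1-s)/2}$ we obtain, on the same event,
\[
\dist\big(P_x^{\xi_\ve},P_x^{\xi_\ve^M}\big)\leq d_M,
\]
where the nonrandom numbers $d_M>0$ tend to $0$. Together with \eqref{eq:periodic} this gives
\[
\limsup_{\ve,\ve'\to0}\Pb\big(\dist(P_x^{\xi_\ve},P_x^{\xi_{\ve'}})>3d_M\big)\leq1-\Pb(\Omega_M).
\]
Here $\xi_\ve$ and $\xi_{\ve'}$ may be built from different mollifiers. Letting $M\to\infty$, we see that $P_x^{\xi_\ve}$ converges in probability to a limit $P_x^\xi$ which does not depend on $\vf$.

\noindent{\sc The limit is random.} Suppose that $P_x^\xi$ is a.s.\ equal to a nonrandom law $P$. Take $\eta\in C_c^\infty(\R)$ with $\eta(x)\neq0$, and put $\eta_\ve:=\eta*\vf_\ve$. By the Cameron--Martin theorem the laws of $\xi$ and $\xi+\eta$ are equivalent. Hence both $P_x^{\xi_\ve}$ and $P_x^{\xi_\ve+\eta_\ve}$ converge to $P$ in probability. Fix a large $M$, a sequence $\ve\to0$ and a sample point in $\Omega_M$ for which these two convergences hold and $(GW_\ve,\Pi W_\ve)\to(V,a)$.

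By \eqref{eq:b}, the drift $\xi_\ve^M+\eta_\ve$ corresponds to the pair $(\rho_\ve^M,a_\ve^M+\rho_\ve^M\eta_\ve)$. By Theorem \ref{thm:limit}, along a subsequence the associated laws converge to the law $Q'$ of a solution of \eqref{eq:main} for $(\rho^M,a^M+\rho^M\eta)$. Put $Q:=Q_x^{\rho^M,a^M}$.

Let $t$ not be a fixed time of discontinuity for $P$. Consider a bounded continuous functional of the path on $[0,t]$ which vanishes unless $\sup_{r\leq t}|X(r)-x|<1$. Its expectation does not change when $\xi_\ve$ is replaced by $\xi_\ve^M$ in the drift. In the limit, it has the same expectation under $P$, $Q$ and $Q'$. Letting $t\to0$, we find that $Q$ and $Q'$ agree on the germ $\sigma$-field $\bigcap_{t>0}\sigma(X(r),r\leq t)$.

On the other hand, let $h$ be the scale function of $\rho^M$, and define $I^\ve$ by \eqref{eq:I}. Under both laws the limit in
\[
h(X(t))-h(x)-\lim_{j\to\infty}I^{2^{-j}}(t)
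\]
exists a.s., locally uniformly in $t$. By \eqref{eq:main}, the right derivative of this path functional at $t=0$ equals $a^M(x)$ under $Q$ and $a^M(x)+\rho^M(x)\eta(x)$ under $Q'$. This derivative is measurable with respect to the germ $\sigma$-field, which is a contradiction. \qed

\end{document}
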